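\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\bF}{\mathbf F}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathsf R}
\newcommand{\Deq}{\mathsf D^{\mathrm{EQ}}}
\newcommand{\EQ}{\textsc{Equality}}
\newcommand{\DHD}{\mathrm{DHD}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Constant-Cost Communication over Finite Fields\\ is Reducible to Equality}
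\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify all communication problems that are defined by a first-order formula over finite fields. Every matrix so defined over $\F_q$ is either computed by $O(1)$ queries to \EQ, or contains a submatrix that is pseudorandom with error $q^{-1/2+o(1)}$. The exponent $1/2$ is optimal. For these problems, constant randomized cost, bounded sign-rank, large monochromatic rectangles, and reducibility to \EQ\ are therefore one and the same property. A problem without this property needs linear communication, even with unbounded error.

We extend the classification to finite products of finite fields, where $k$-Hamming Distance and Disjointness become definable. There, the randomized cost of every formula is $O(1)$, $\Theta(\log n)$, or $\Theta(n)$, and a directed variant of $k$-Hamming Distance is a complete hierarchy for the constant-cost case.
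\end{abstract}

\tableofcontents

\section{Introduction}

With shared randomness, two players can solve \EQ, and $k$-Hamming Distance for fixed $k$ \cite{Yao03}, using a number of bits that does not grow with the input. A main goal in this area is to describe the class $\mathsf{BPP}^0$ of all such \emph{constant-cost} problems. The natural candidate descriptions have failed: the class has no complete problem \cite{FHHH24}, and the $k$-Hamming Distance problems are not a complete hierarchy \cite{FGHH25}. Even single problems can be hard to place. Ruling out a constant-cost protocol for the integer equation $y=ax+b$ took a specially built argument, and its authors note the lack of a structural criterion \cite{GHRS26}.

This paper gives such a criterion for all algebraic problems over finite fields. Two kinds of behaviour are familiar in this setting.

\begin{example}[Common eigenvalue]\label{ex:eig}
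Alice and Bob hold $d\times d$ matrices over $\F_q$ and ask whether they have a common eigenvalue in $\overline{\F}_q$. This is one polynomial equation, the vanishing of a resultant. Each player can list their own eigenvalues, so $d^2$ queries to \EQ\ suffice for every $q$.
\end{example}

\begin{example}[Squares and incidences]\label{ex:hard}
Deciding whether $x+y$ is a square in $\F_q$, for odd $q$, takes $\Omega(\log q)$ bits. So does deciding whether a point lies on a line in $\F_q^2$. The first matrix is dense and the second is sparse, and both are hard because they are expanders.
\end{example}

A general algebraic problem can have many variables, nested quantifiers, and exceptional loci of every dimension. There seems to be plenty of room for other behaviour.

\begin{question}\label{q:main}
Which algebraic problems over finite fields have constant cost? Is there anything between Examples~\ref{ex:eig} and~\ref{ex:hard}?
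\end{question}

We show that there is nothing in between.

\subsection{A Dichotomy for Finite Fields}

Let $\varphi(x,y,w)$ be a first-order formula in the language of rings, where $x,y,w$ are tuples of variables. A finite ring and a tuple $b$ of parameters determine a Boolean matrix $M$, with $M(x,y)=1$ iff $\varphi(x,y,b)$ holds. We say that $\varphi$ \emph{defines} $M$. For instance, one formula defines all Boolean combinations of $s$ polynomial equations of degree at most $d$ in $m$ variables, for fixed $s,d,m$.

Write $\R(M)$ for the public-coin randomized cost with error $1/4$. Write $\Deq(M)$ for the number of queries needed by a deterministic protocol with an \EQ\ oracle. A set of matrices \emph{reduces} to an oracle if a bounded number of queries suffices for all of them. Logarithms are base 2.

\begin{definition}[Mixing]
A Boolean matrix on $X\times Y$ is \emph{$\delta$-mixing} if there are distributions $\mu_0$ on its $0$-entries and $\mu_1$ on its $1$-entries such that
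\[
\Big|\mu_i(A\times B)-\frac{|A||B|}{|X||Y|}\Big|\le\delta
\qquad\text{for all } A\subseteq X,\ B\subseteq Y,\ i\in\{0,1\}.
\]
\end{definition}

\begin{theorem}[Main result]\label{thm:main}
For every formula $\varphi$ and every $\varepsilon>0$ there is a constant $C$ such that each matrix $M$ defined by $\varphi$ over a finite field $\F_q$ satisfies at least one of the following:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\Deq(M)\le C$;
\item $M$ has a $q^{-1/2+\varepsilon}$-mixing submatrix.
\end{enumerate}
\end{theorem}

The exponent cannot be improved. A matrix with at most $q$ rows has discrepancy $\Omega(q^{-1/2})$ under every distribution, so the first matrix of Example~\ref{ex:hard} has no $o(q^{-1/2})$-mixing submatrix.

Mixing implies several standard lower bounds at once (Appendix~\ref{app:mixing}). This gives the following characterization.

\begin{corollary}\label{cor:main}
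Let $\mathcal P$ be any set of matrices defined by one formula over finite fields. The following are equivalent:
\begin{enumerate}[noitemsep]
\item $\mathcal P$ has constant randomized cost.
\item $\mathcal P$ reduces to \EQ.
\item $\mathcal P$ has bounded sign-rank.
\item Every submatrix of every $M\in\mathcal P$ has a monochromatic rectangle of density $\Omega(1)$.
\end{enumerate}
If these fail, then $\mathcal P$ contains matrices over $\F_q$, with $q\to\infty$, that have randomized cost at least $(\frac12-o(1))\log q$ and sign-rank at least $q^{1/2-o(1)}$.
\end{corollary}

The inputs have $\Theta(\log q)$ bits, so the randomized cost jumps from constant to linear. The same holds for unbounded-error cost, which is the logarithm of sign-rank \cite{PS86}. The corollary also covers any Boolean combination of polynomial equations over $\overline{\F}_p$, since each finite submatrix lies in a finite field.

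\subsection{Products of Fields and a Complete Hierarchy}

Next we allow the ring to be a finite product of finite fields, such as $\F_2^n$, or $\mathbb Z/m\mathbb Z$ with $m$ squarefree. These are exactly the finite commutative rings without nonzero nilpotents. A formula can now refer to coordinates, which correspond to minimal idempotents. Let $\R_\varphi(n)$ be the maximum of $\R(M)$ over all $M$ defined by $\varphi$ over such rings of size at most $2^n$.

\begin{example}[Three growth rates]
The statement that $x-y$ is nonzero in exactly $k$ coordinates defines $k$-Hamming Distance, with cost $O(1)$. The equation $xy=0$ defines Disjointness, with cost $\Theta(n)$. Finally, give Alice $(x,z)$ and Bob $y$, and ask whether $x$ and $y$ differ in exactly one coordinate and $z$ vanishes there. This has cost $\Theta(\log n)$.
\end{example}

\begin{definition}[Directed Hamming Distance]
For $x,y\in\{0,1,2\}^n$, let $\DHD_k(x,y)=1$ iff $\dist(x,y)\le 2k$ and exactly $k$ coordinates have $(x_i,y_i)=(1,2)$.
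\end{definition}

For fixed $k$, this problem has constant cost and is definable over the rings $\F_3^n$.

\begin{theorem}\label{thm:products}
For every formula $\varphi$, the function $\R_\varphi(n)$ is $O(1)$, $\Theta(\log n)$, or $\Theta(n)$. It is $O(1)$ if and only if the matrices defined by $\varphi$ reduce to $\DHD_k$ for some constant $k$.
\end{theorem}

\subsection{Constant-Cost Communication: Earlier Work and Open Ends}

\paragraph{Structural questions.}
Fang, G\"o\"os, Harms, and Hatami \cite{FGHH25} discuss whether $\mathsf{BPP}^0$ has a natural complete hierarchy, whether its problems reduce to problems with one-sided error, whether they have large monochromatic rectangles, and how they relate to bounded sign-rank. Corollary~\ref{cor:main} settles all four questions for problems defined over finite fields.

The algebraic hypothesis matters. In general, constant cost together with bounded sign-rank does not give a reduction to \EQ\ \cite{GHIS25}, which answered a question of \cite{HZ24}. Polylogarithmic cost does not give large rectangles \cite{WW26}. For arbitrary matrices, reducibility to \EQ\ is equivalent to a bounded \emph{exact} factorization norm \cite{BGHJN26}. Constant cost only bounds the approximate norm, and we do not use that theorem.

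\paragraph{Definable graphs.}
Tao's algebraic regularity lemma \cite{Tao15,PS13} describes a definable graph up to an error set of small density. It treats \EQ\ and point--line incidence alike, as almost empty graphs. Our task is to see the structure at every density, and to end with an exact description.

The division into two cases comes from stability theory, where a theory either has pseudoplanes or has its definable sets built from \EQ-like (``weakly normal'') pieces \cite{HP87}. Chernikov and Starchenko showed that theories of the second kind have large rectangles \cite{CS26}, and that point--line incidence in positive characteristic does not \cite{CS18}. The closest precedent for our expansion lemma is the qualitative decomposition of $L^2$-spaces over pseudofinite fields by Chevalier and Hrushovski \cite{CH21}. Theorem~\ref{thm:main} applies to one formula at a time, needs no stability assumption, and has a sharp exponent.

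\paragraph{Other classifications.}
Theorem~\ref{thm:products} follows the pattern of the classifications of regular languages \cite{RTT98} and of permutation-invariant functions \cite{GKS16}: either a standard hard problem embeds, or there is a protocol. Here the alphabets are unbounded, and Theorem~\ref{thm:main} handles what happens inside one coordinate.

\paragraph{What remains.}
We do not characterize all of $\mathsf{BPP}^0$. Our gap fails over the integers, where $y=ax+b$ has cost $\Theta(\log n)$ \cite{GHRS26}, and we do not treat rings such as $\mathbb Z/2^n\mathbb Z$. The proof gives no explicit value of $C$. We also leave open whether $\DHD_k$ reduces to ordinary Hamming Distance.

\section{Proof Overview}

Over a large finite field, a nonempty definable set has size $\Theta(q^d)$ for an integer $d$, called its dimension. We induct on the dimension of the set $E$ of $1$-entries.

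\subsection{Step 1: Peeling off Equality}

Take a generic pair $(x,y)\in E$. Let $z$ collect all quantities that each player can determine alone, up to boundedly many options. In Example~\ref{ex:eig}, $z$ is the common eigenvalue. The inputs compatible with $z$ form a rectangle $X_z\times Y_z$. With $O(1)$ \EQ\ queries, the players can find all such rectangles that contain their input.

Suppose $E$ is dense in these rectangles. Then the regularity lemma either finds a pseudorandom part, or shows that $E$ is essentially a block matrix in each rectangle. In the second case we subtract the blocks. What remains is again definable, and has smaller dimension.

\subsection{Step 2: Finding an Expander}

Suppose instead that $E$ is sparse in $X_z\times Y_z$. We take a random walk in this sparse graph. At each step the walk either forgets one more dimension of its starting point, or what it still remembers is known to both endpoints of the current edge. By the choice of $z$, the endpoints have no further common knowledge. So the walk spreads out in a bounded number of steps, and we obtain an expander with error $q^{-c}$, where $c>0$ depends on the formula.

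To improve $c$ to $1/2$, we consider the same graph over all extension fields $\F_{q^m}$. The spectral moments of the error grow with $m$ at rates that are integer powers of $q$. Each moment saves a little over the previous one, so it must save a full factor of $q$.

\section{Definable Sets}\label{sec:prelim}

\paragraph{Conventions.}
In Sections~\ref{sec:prelim}--\ref{sec:expansion}, $\bF$ is a nonprincipal ultraproduct of finite fields $\F_{q_\nu}$ with $q_\nu\to\infty$. \emph{Definable} means definable in $\bF$ with parameters. A definable set $S$ corresponds to a sequence of finite sets. Statements about $|S|$, $q$, norms, or protocols are meant to hold for almost all $\nu$, with implied constants independent of $\nu$. By \L o\'s's theorem, first-order statements about $\bF$ hold for almost all $\nu$. We write $\td$ for transcendence degree, and $K^{\alg}$ for the algebraic closure of $K$ inside $\bF^{\alg}$.

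We use four known facts.

\begin{fact}[Counting \cite{CDM92}]\label{fact:cdm}
For every formula $\theta(v,w)$ there are a constant $C$, finitely many pairs $(d,\mu)\in\N\times\mathbb Q_{>0}$, and formulas $\psi_{d,\mu}(w)$ with the following property. In every finite field $\F_q$, each $b$ with $\theta(\F_q,b)\neq\emptyset$ satisfies some $\psi_{d,\mu}$, and $\psi_{d,\mu}(b)$ implies
\[
\big||\theta(\F_q,b)|-\mu q^d\big|\le Cq^{d-1/2}.
\]
\end{fact}

So every nonempty definable set has a \emph{dimension} $d$ and a \emph{measure} $\mu$. In a definable family, these take finitely many values and depend definably on the parameters. We set $\dim\emptyset=-\infty$.

\begin{fact}[Dimension \cite{CDM92,HP94}]\label{fact:dim}
Let $S\ne\emptyset$ be definable over a countable subfield $K\subseteq\bF$. Then $\dim S$ is the dimension of the Zariski closure of $S$ over $K$, and $\dim S=\max_{a\in S}\td(a/K)$.
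\end{fact}

A point attaining this maximum is \emph{generic} in $S$ over $K$. The \emph{locus} of $a$ over $K$ is the smallest variety over $K$ that contains $a$.

\begin{fact}[Quantifier elimination \cite{Kie76}]\label{fact:qe}
Every formula $\theta(v)$ is equivalent, in all sufficiently large finite fields, to a fixed Boolean combination of formulas $\exists t\,(P(v,t)=0)$, where $t$ is a single variable and $P$ has integer coefficients.
\end{fact}

For $G\subseteq X\times Y$, let $A_G$ be its $0/1$ matrix, let $J$ be the all-ones matrix, and let $\|\cdot\|$ be the operator norm.

\begin{fact}[Regularity {\cite{Tao15}, \cite[Corollary 1.3]{PS13}}]\label{fact:reg}
Let $X,Y\neq\emptyset$ and $E\subseteq X\times Y$ be definable. There are finite partitions of $X$ and $Y$ into definable parts of full dimension such that, on each cell $X_i\times Y_j$,
\[
\|A_E-p_{ij}J\|=O(q^{-1/16})\sqrt{|X_i||Y_j|},
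\]
where $p_{ij}$ is the density of $E$ in that cell.
\end{fact}

The cited results bound the sum of $W=A_E-p_{ij}J$ over any rectangle by $\eta|X_i||Y_j|$, with $\eta=O(q^{-1/4})$. The form above follows from $\|W\|^4\le\tr((WW^\top)^2)\le4\eta|X_i|^2|Y_j|^2$.

\begin{definition}[Expander]
For nonempty $G\subseteq X\times Y$ of density $p$, let
\[
\lambda(G)=\frac{\|A_G-pJ\|}{p\sqrt{|X||Y|}}.
\]
If $X,Y,G$ are definable and $\lambda(G)\le q^{-c}$ for some constant $c>0$, we call $G$ an \emph{expander in $X\times Y$}.
\end{definition}

The uniform distributions on $G$ and on $X\times Y$ differ by at most $\lambda(G)$ on every rectangle.

\section{Peeling off Equality}\label{sec:peel}

In this section we prove Theorem~\ref{thm:main}. We need two lemmas about expanders, which we prove in Section~\ref{sec:expansion}. The first says that a graph expands when adjacent vertices have no common knowledge.

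\begin{lemma}[Expansion]\label{lem:expand}
Let $X$, $Y$ and $\emptyset\ne G\subseteq X\times Y$ be definable over a countable field $K$, with dimensions $\alpha,\beta,d$. Suppose that:
\begin{enumerate}[noitemsep]
\item every $x\in X$ has a neighbourhood of dimension at most $d-\alpha$, and every $y\in Y$ has a neighbourhood of dimension at most $d-\beta$;
\item every generic $(x,y)\in G$ satisfies $K(x)^{\alg}\cap K(y)^{\alg}=K^{\alg}$.
\end{enumerate}
Then there are definable $X'\subseteq X$ and $Y'\subseteq Y$, of dimensions $\alpha$ and $\beta$, such that $G\cap(X'\times Y')$ is an expander in $X'\times Y'$.
\end{lemma}

\begin{lemma}[Square-root cancellation]\label{lem:sqrt}
Every expander $G$ satisfies $\lambda(G)\le q^{-1/2+\varepsilon}$ for every constant $\varepsilon>0$.
\end{lemma}

The inductive step is the following.

\begin{lemma}[Peeling]\label{lem:peel}
Let $E$ be a nonempty definable set of pairs $(x,y)$. At least one of the following holds:
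\begin{enumerate}[label=(\alph*),noitemsep]
\item some definable rectangle $X'\times Y'$ has two expanders $G_0,G_1$, with $G_1\subseteq E$ and $G_0\cap E=\emptyset$;
\item there is a definable $B$ with $\Deq(B)=O(1)$ and $\dim(E\triangle B)<\dim E$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the theorem fails for $\varphi$ and $\varepsilon$. Choose matrices $M_\nu$ over $\F_{q_\nu}$ with $\Deq(M_\nu)>\nu$ and with no $q_\nu^{-1/2+\varepsilon}$-mixing submatrix. Then $q_\nu\to\infty$. Let $M$ be the corresponding definable set in $\bF$.

Start with $E=M$, and replace $E$ by $E\triangle B$ as long as case (b) of Lemma~\ref{lem:peel} applies. The dimension drops each time. We end with $M=E\triangle B$, where $\Deq(B)=O(1)$ and $E$ is empty or satisfies (a). If $E$ is empty, then $\Deq(M)=O(1)$, a contradiction.

So $E$ satisfies (a). By Lemma~\ref{lem:sqrt}, it is $q^{-1/2+\varepsilon/2}$-mixing on $X'\times Y'$. By Proposition~\ref{prop:eqrect}, $B$ is constant on a subrectangle of $X'\times Y'$ of density $\Omega(1)$. There $M$ equals $E$ or its complement. By Proposition~\ref{prop:mixing}(d), this submatrix of $M$ is $O(q^{-1/2+\varepsilon/2})$-mixing, again a contradiction.
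\end{proof}

The rest of this section proves Lemma~\ref{lem:peel}. Let $d=\dim E$, and let $K$ be a countable field over which $E$ is definable.

\subsection{Common Knowledge}

The generic points of $E$ have finitely many loci over $K$, since each locus is a component of the Zariski closure of $E$. Fix one locus $V$, and a generic point $(a,b)\in E$ with this locus.

\begin{claim}
There is a tuple $c$ in $K(a,b)$ with $K(c)^{\alg}=K(a)^{\alg}\cap K(b)^{\alg}$.
\end{claim}
\begin{proof}
Take a transcendence basis of the intersection over $K$, and take the minimal polynomials of its elements over $K(a,b)$. Every root of these polynomials is algebraic over $K(a)$ and over $K(b)$. So their coefficients lie in the intersection, and we let $c$ list them.
\end{proof}

Write $c=\gamma(a,b)$ for a tuple $\gamma$ of rational functions over $K$, and set
\[
\alpha=\td(a/K),\qquad \beta=\td(b/K),\qquad e=\td(c/K).
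\]
Each coordinate of $c$ is a root of a polynomial with coefficients in $K[a]$, and of one with coefficients in $K[b]$. Let $P\subseteq E\cap V$ be the set where the leading coefficients of these polynomials, and the denominators of $\gamma$, are nonzero. We call $P$ a \emph{piece}. There is one piece for each $V$, and every generic point of $E$ lies in a piece.

Identities that hold at $(a,b)$ hold throughout $P$. So for each $x$, the map $\gamma$ takes boundedly many values on pairs $(x,y)\in P$, and they are all algebraic over $K(x)$. The same holds for each $y$. Also, a generic $(x,y)\in P$ generates a field isomorphic to $K(a,b)$. It therefore has the same invariants $\alpha,\beta,e$, and
\begin{equation}\label{eq:common}
K(x)^{\alg}\cap K(y)^{\alg}=K(\gamma(x,y))^{\alg}.
\end{equation}

For a tuple $z$, let $P_z=\{(x,y)\in P:\gamma(x,y)=z\}$, and define
\begin{align*}
X_z&=\{x:\dim\{y:(x,y)\in P_z\}=d-\alpha\},\\
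Y_z&=\{y:\dim\{x:(x,y)\in P_z\}=d-\beta\},\\
Z&=\{z:\dim X_z=\alpha-e\ \text{ and }\ \dim Y_z=\beta-e\}.
\end{align*}
By Fact~\ref{fact:cdm}, $Z$ and the families $X_z,Y_z$ are definable over $K$. Each $x$ lies in boundedly many sets $X_z$, and each $y$ in boundedly many sets $Y_z$. The set $Z$ lies in the locus of $c$, so $\dim Z\le e$. Write $E_z=E\cap(X_z\times Y_z)$.

\begin{claim}\label{claim:fibres}
Let $(x,y)\in P$ be generic and let $z=\gamma(x,y)$. Then $z\in Z$, the pair $(x,y)$ lies in $E_z$, and $\td(x,y/K(z))=d-e=\dim E_z$.
\end{claim}
\begin{proof}
The set $\{y':(x,y')\in P_z\}$ is definable over $K(x,z)$, which is algebraic over $K(x)$. It contains $y$, and $\td(y/K(x))=d-\alpha$. None of its points has larger transcendence degree, because $\dim E=d$. Hence $x\in X_z$, and $\dim X_z\ge\td(x/K(z))=\alpha-e$.

Conversely, each $x'\in X_z$ has a neighbour $y'$ in $P_z$ with $\td(y'/K(x',z))=d-\alpha$. Since $z=\gamma(x',y')$,
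\[
d\ge\td(x',y'/K)=e+\td(x'/K(z))+d-\alpha.
\]
So $\dim X_z=\alpha-e$. The same argument applies to $Y_z$.

Finally, $z$ is algebraic over $K(x')$ for every $x'\in X_z$. So every $(x',y')\in E_z$ satisfies $\td(x',y'/K(z))=\td(x',y'/K)-e\le d-e$, with equality for $(x,y)$.
\end{proof}

In particular, $d-e\le(\alpha-e)+(\beta-e)$. We call the piece \emph{sparse} if this inequality is strict, and \emph{dense} otherwise.

\subsection{Sparse Pieces}

Suppose some piece is sparse. We apply Lemma~\ref{lem:expand} over the field $K(c)$ to the graph $G=P_c\cap(X_c\times Y_c)$. By Claim~\ref{claim:fibres}, the dimensions of $X_c,Y_c,G$ are $\alpha-e,\ \beta-e,\ d-e$. The first hypothesis holds by the definition of $X_c$ and $Y_c$. A generic point of $G$ over $K(c)$ is generic in $P$ over $K$, so the second hypothesis is \eqref{eq:common}.

We obtain an expander $G_1\subseteq E$ in a rectangle $X'\times Y'$ of dimension $\alpha+\beta-2e$. This exceeds $\dim E_c=d-e$, so $E$ has density $O(1/q)$ in the rectangle. Let $G_0=(X'\times Y')\setminus E$. Bounding the operator norm by the Frobenius norm gives $\lambda(G_0)=O(q^{-1/2})$. So case (a) holds.

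\subsection{Dense Pieces}

Now suppose all pieces are dense. For each piece and each $z\in Z$, apply Fact~\ref{fact:reg} to $E_z\subseteq X_z\times Y_z$. If some cell has density bounded away from $0$ and $1$, then both $E$ and its complement are expanders in that cell, and (a) holds.

Otherwise, by Fact~\ref{fact:cdm}, in every cell either $E$ or its complement has less than full dimension. So each $E_z$ agrees, outside a set of dimension less than $\alpha+\beta-2e$, with a block matrix $H$ that is constant on cells. The partition behind $H$ need not depend definably on $z$, so we replace $H$ by a canonical version.

Call a subset of $X_z$, $Y_z$, or $X_z\times Y_z$ \emph{small} if it has less than full dimension. For $x,x'\in X_z$, write $x\sim x'$ if their rows in $E_z$ differ on a small set. This is an equivalence relation. Put $(x,y)\in X_z\times Y_z$ into $B_z$ iff
\begin{center}
the class of $x$ is not small, and $\{x'\sim x:(x',y)\notin E\}$ is small.
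\end{center}
The family $B_z$ is definable over $K$. A row of $B_z$ depends only on the class of $x$. By Fact~\ref{fact:cdm}, the number of classes that are not small is bounded uniformly in $z$. So $B_z$ has boundedly many distinct rows.

\begin{claim}\label{claim:canonical}
For every $z\in Z$, the set $B_z\triangle E_z$ is small.
\end{claim}
\begin{proof}
Call a row or column \emph{good} if $E_z$ and $H$ differ on a small subset of it. The rows that are not good form a small set, and so do the columns.

Let $x$ and $y$ be good. Distinct rows of $H$ differ on a whole part of the partition, which is not small. So a good row $x'$ satisfies $x'\sim x$ iff it has the same row in $H$ as $x$. Up to a small set, the class of $x$ is therefore a nonempty union of parts, on which column $y$ of $H$ has the constant value $H(x,y)$. Since $y$ is good, $B_z(x,y)=H(x,y)$. Thus $B_z\triangle H$ is small, and so is $B_z\triangle E_z$.
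\end{proof}

Let $B$ be the union of the sets $B_z$, over all pieces and all $z\in Z$. We check that $B$ satisfies (b).

First, for each piece, Claim~\ref{claim:canonical} gives
\[
\dim\bigcup_{z\in Z}(B_z\setminus E_z)<e+(\alpha+\beta-2e)=d.
\]
So $\dim(B\setminus E)<d$. Next, let $(x,y)$ be generic in $E$. It lies in some piece; let $z=\gamma(x,y)$. By Claim~\ref{claim:fibres}, it is a point of $E_z$ with transcendence degree $d-e=\alpha+\beta-2e$ over $K(z)$. It therefore avoids the small $K(z)$-definable set $E_z\setminus B_z$. So $\dim(E\setminus B)<d$.

Finally, the players compute $B$ by doing the following for each piece.
\begin{enumerate}[noitemsep]
\item Alice lists the $z\in Z$ with $x\in X_z$, and Bob lists the $z\in Z$ with $y\in Y_z$.
\item They compare the two lists using \EQ\ queries.
\item For each common $z$, Alice says which of the distinct rows of $B_z$ she holds, and Bob announces $B_z(x,y)$.
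\end{enumerate}
The bounds on the list sizes and on the number of distinct rows are first-order statements, so they hold in almost all the finite fields. Ordinary messages can be simulated by queries. Hence $\Deq(B)=O(1)$, which completes the proof of Lemma~\ref{lem:peel}. \qed

\section{Expansion Lemmas}\label{sec:expansion}

\subsection{Expansion from No Common Knowledge}

We prove Lemma~\ref{lem:expand}. Let $L=\alpha+1$. Consider walks $(v_0,v_1,\dots,v_{2L})$ in $G$ with $v_0\in X$. By the degree bounds, every walk has transcendence degree over $K$ at most
\[
\omega=\alpha+L(d-\alpha)+L(d-\beta).
\]

\begin{claim}\label{claim:walk}
If a walk has transcendence degree $\omega$, then $\td(v_0,v_{2L}/K)=2\alpha$.
\end{claim}
\begin{proof}
Here $\td(v_0/K)=\alpha$, and every step adds the largest possible transcendence degree. By induction along the walk, every vertex is generic in $X$ or $Y$, and every edge is generic in $G$. Moreover, $v_{i+1}$ has the same transcendence degree over $K(v_0,\dots,v_i)$ as over $K(v_i)$. By symmetry of algebraic independence, the numbers $t_i=\td(v_0/K(v_i))$ satisfy
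\[
t_i=\td(v_0/K(v_i,v_{i+1}))\le t_{i+1}.
\]
Suppose $t_i=t_{i+1}$. The locus of $v_0$ over $K(v_i,v_{i+1})^{\alg}$ is contained in its loci over $K(v_i)^{\alg}$ and over $K(v_{i+1})^{\alg}$. All three are irreducible of dimension $t_i$, so they coincide. The smallest field of definition of this variety then lies in
\[
K(v_i)^{\alg}\cap K(v_{i+1})^{\alg}=K^{\alg}.
\]
Hence $t_i=\td(v_0/K)=\alpha$. So the sequence $t_i$ increases strictly until it reaches $\alpha$, and $t_{2L}=\alpha$.
\end{proof}

\paragraph{Removing exceptional walks.}
Let $A=A_G$. The entry of $(AA^\top)^L$ at $(x,x')$ counts the walks from $x$ to $x'$. Call the pair \emph{heavy} if this set of walks has dimension greater than $\omega-2\alpha$. This relation is symmetric and definable over $K$. A pair of transcendence degree $2\alpha$ is not heavy, since no walk has transcendence degree above $\omega$. So, by Claim~\ref{claim:walk}, the walks with heavy endpoints form a set of dimension less than $\omega$.

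Let $X^\circ$ be the set of $x\in X$ such that the walks starting at $x$ with heavy endpoints have dimension less than $\omega-\alpha$. Then $\dim(X\setminus X^\circ)<\alpha$. On $X^\circ\times X^\circ$, the heavy entries of $(AA^\top)^L$ have row and column sums $O(q^{\omega-\alpha-1})$. They therefore form a matrix of norm $O(q^{\omega-\alpha-1})$.

Let $H_\mu$ be the set of pairs in $X^\circ\times X^\circ$ whose set of walks has dimension $\omega-2\alpha$ and measure $\mu$. Finitely many $\mu$ occur. By Fact~\ref{fact:cdm}, on $X^\circ\times X^\circ$ we have
\begin{equation}\label{eq:kernel}
\Big\|(AA^\top)^L-q^{\omega-2\alpha}\sum_\mu\mu A_{H_\mu}\Big\|=O(q^{\omega-\alpha-1/2}).
\end{equation}

\paragraph{Choosing the rows.}
Apply Fact~\ref{fact:reg} to each $H_\mu$, and take the common refinement of all the resulting partitions of $X^\circ$. The edges of $G$ that meet $X\setminus X^\circ$ have dimension less than $d$. So some part $X'$ meets a $d$-dimensional set of edges. The degree bound forces $\dim X'=\alpha$.

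On $X'\times X'$, each $A_{H_\mu}$ is within $O(q^{\alpha-1/16})$ of a constant matrix in operator norm. Let $f$ be a unit vector supported on $X'$ whose entries sum to zero. Then \eqref{eq:kernel} gives $f^\top(AA^\top)^Lf=O(q^{\omega-\alpha-1/16})$. Since $AA^\top$ is positive semidefinite and $\omega-\alpha=L(2d-\alpha-\beta)$, Jensen's inequality yields
\begin{equation}\label{eq:rows}
\|A^\top f\|^2\le\big(f^\top(AA^\top)^Lf\big)^{1/L}=O\big(q^{2d-\alpha-\beta-1/(16L)}\big).
\end{equation}

\paragraph{Choosing the columns.}
Partition $Y$ according to the dimension and measure of the neighbourhood of $y$ in $X'$. Some part $Y'$ spans a $d$-dimensional set of edges with $X'$. Then $\dim Y'=\beta$, and all $y\in Y'$ have the same degree into $X'$ up to a factor $1+O(q^{-1/2})$.

Let $A'$ be the submatrix of $A$ on $X'\times Y'$, and let $p$ be its density. Then $p\sqrt{|X'||Y'|}=\Theta(q^{d-(\alpha+\beta)/2})$. Let $\Pi$ be the projection onto constant functions on $X'$. The entries of $\Pi A'$ are $p(1+O(q^{-1/2}))$, and \eqref{eq:rows} bounds $\|(I-\Pi)A'\|$. Together these give
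\[
\lambda(G\cap(X'\times Y'))=O(q^{-1/(32L)}).
\]
This proves Lemma~\ref{lem:expand}. \qed

\subsection{Square-Root Cancellation}

We now prove Lemma~\ref{lem:sqrt}. Passing to extension fields and using the integrality of weights is a standard device from the proof of the Weil conjectures. We apply it to spectral moments.

A \emph{count} is a function of the form $f(z,w)=\sum_i\pm|\theta_i(\F,z,w)|$ for fixed formulas $\theta_i(v,z,w)$. It can be evaluated in any finite field $\F$. Counts are closed under sums, products, and summation over a variable. The next lemma is a standard consequence of Deligne's theorem, and we include the derivation.

\begin{lemma}\label{lem:weil}
For every count $f$ there is a constant $C$ with the following property. Let $q\ge C$ and let $b$ be a tuple from $\F_q$. Let $u(m)=\sum_zf(z,b)^2$, where both $f$ and the sum are taken over $\F_{q^m}$, and let $\rho(u)=\limsup_m u(m)^{1/m}$. Then $u(1)\le C\rho(u)$, and $\rho(u)$ is zero or an integer power of $q$.
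\end{lemma}

\begin{proof}
Call a function \emph{geometric} if it is a fixed rational linear combination of numbers of solutions of polynomial systems. Geometric functions are closed under sums, products, and summation over a variable.

The indicator of $\exists t\,(P(v,t)=0)$ is geometric. Indeed, it equals $\chi+(1-\chi)h(r)$, where $\chi$ indicates that all coefficients of $P(v,\cdot)$ vanish, $r$ is the number of roots, and $h$ is a polynomial with $h(0)=0$ and $h(1)=\dots=h(\deg P)=1$. By Fact~\ref{fact:qe}, the count $f$ is therefore geometric in all large fields.

\emph{The upper bound.} The sequence $u(m)$ is a fixed linear combination of point counts over $\F_{q^m}$ of affine varieties of bounded complexity. Their zeta functions are rational \cite{Dwo60} and have bounded total degree \cite{Bom78}. So $u(m)=\sum_\xi c_\xi\xi^m$ for distinct nonzero complex numbers $\xi$, with $c_\xi\ne0$ and $\sum_\xi|c_\xi|\le C$. Then $\rho(u)=\max|\xi|$, and $u(1)\le C\rho(u)$.

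\emph{Integrality.} Fix $q$ and $b$; implied constants may now depend on them. We use the Grothendieck trace formula, and the theorem that compactly supported cohomology preserves mixedness and does not increase weights beyond the cohomological degree \cite[Theorem 3.3.1]{Del80}.

These let us partition the $z$-space into finitely many smooth connected varieties $U$ over $\F_q$, such that on each $U$, and for all $m$,
\[
f=\sum_in_i\,t_{\mathcal F_i}.
\]
Here the $n_i$ are nonzero rationals. The $\mathcal F_i$ are pairwise non-isomorphic irreducible lisse $\ell$-adic sheaves, each pure of integer weight, and $t_{\mathcal F_i}$ is the trace function. The contributions of the strata to $u(m)$ are nonnegative, so it suffices to treat one stratum $U$ on which the sum is nonempty.

Let $D=\dim U$, let $w$ be the largest weight, and let $g$ be the part of the sum of weight $w$. Then $|f-g|=O(q^{m(w-1)/2})$ pointwise. By purity, $\overline{t_{\mathcal F_j}}=q^{mw}t_{\mathcal F_j^\vee}$ for the sheaves occurring in $g$. The trace formula and Deligne's bound give
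\[
\sum_{z\in U(\F_{q^m})}|g(z)|^2=q^{m(w+D)}\Big(\sum_{i,j}n_in_j\tr(\mathrm{Fr}^m\mid H_{ij})+O(q^{-m/2})\Big),
\]
where $H_{ij}=H^{2D}_c(U_{\overline\F_q},\mathcal F_i\otimes\mathcal F_j^\vee)(D)$. The eigenvalues of Frobenius on $H_{ij}$ have modulus $1$.

The Frobenius coinvariants of $H_{ij}$ are the $\pi_1(U)$-coinvariants of $\mathcal F_i\otimes\mathcal F_j^\vee$. By Schur's lemma, $1$ is therefore an eigenvalue on $H_{ij}$ exactly when $i=j$. So the double sum is bounded, and its average over $m$ tends to a limit of at least $\sum_in_i^2>0$. Hence $\sum_z|g(z)|^2$ is $O(q^{m(w+D)})$, and is $\Omega(q^{m(w+D)})$ for infinitely many $m$. The same then holds for $f$, so the growth rate on $U$ is $q^{w+D}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sqrt}]
Let $G\subseteq X\times Y$ have $\lambda=\lambda(G)\le q^{-c}$, and let $b$ list the parameters that define $X,Y,G$. Set
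\[
W=|X||Y|\,A_G-|G|\,J,\qquad N=|G|^2|X||Y|.
\]
The entries of $W$, extended by zero outside $X\times Y$, are given by a count. We have $\|W\|^2=\lambda^2N$, and $N=\Theta(q^e)$ for an integer $e$.

\emph{A first-order certificate of expansion.} Fix an integer $s\ge1$ with $2cs>\dim X$. Expanding the product writes $\tr((WW^\top)^s)$ as a signed sum of sizes of definable sets $S_1,S_2,\dots$.

Each $|S_i|$ is $O(N^s)$. To see this, note that $|G|J$ has rank one and norm $\sqrt N$. The matrix $|X||Y|A_G$ has norm at most $2\sqrt N$, and its other singular values are at most $\lambda\sqrt N$. So a term containing $J$ is $O(N^s)$, and the term without $J$ is at most $(4^s+|X|\lambda^{2s})N^s=O(N^s)$.

On the other hand, $\tr((WW^\top)^s)\le|X|\lambda^{2s}N^s=o(N^s)$. So every $S_i$ has dimension at most $se$, and the signed measures of those of dimension $se$ cancel.

By Fact~\ref{fact:cdm}, some formula $\psi$, satisfied by $b$, fixes which $S_i$ are empty and the dimensions and measures of the others. In \emph{any} finite field of size $Q$ in which $\psi(b)$ holds, the same cancellation gives $\tr((WW^\top)^s)=O(Q^{se-1/2})$, and hence
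\begin{equation}\label{eq:saving}
\|W\|^2=O(Q^{e-1/(2s)}).
\end{equation}
Add $\psi(b)$ as a conjunct to the definitions of $X,Y,G$. Then $W=0$ whenever $\psi(b)$ fails, so \eqref{eq:saving} holds in every finite field.

\emph{Amplifying the saving.} Consider one of the finite fields $\F_q$ in the ultraproduct, with its parameters $b$. Let $W_m$ be the matrix $W$ computed over $\F_{q^m}$, and let $u_j(m)=\tr((W_mW_m^\top)^j)$. This is the sum of the squared entries of the $j$-fold product $W_mW_m^\top W_m\cdots$. So Lemma~\ref{lem:weil} applies to $u_j$ once $q$ is large in terms of $j$.

Since $u_{j+1}(m)\le\|W_m\|^2u_j(m)$, the bound \eqref{eq:saving} gives $\rho(u_{j+1})\le q^{e-1/(2s)}\rho(u_j)$. Both growth rates are zero or integer powers of $q$. Therefore
\[
\rho(u_{j+1})\le q^{e-1}\rho(u_j).
\]
Also $\rho(u_1)\le q^{D+e}$, where $D$ is the number of row variables. For every fixed $j$ we conclude that
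\[
\lambda^{2j}N^j\le u_j(1)=O(\rho(u_j))=O\big(q^{D+1+j(e-1)}\big).
\]
Thus $\lambda=O(q^{-1/2+(D+1)/(2j)})$. Taking $j$ large in terms of $\varepsilon$ finishes the proof.
\end{proof}

\section{Products of Fields}

We now prove Theorem~\ref{thm:products}. We first show that a formula that is hard over fields is hard at every input length.

\begin{proposition}\label{prop:dense}
Suppose the matrices defined by a formula over finite fields have unbounded $\Deq$. Then, for every large $n$, one of them is defined over a field of size at most $2^n$ and has randomized cost $\Omega(n)$.
\end{proposition}
\begin{proof}
Let $C$ be the constant of Theorem~\ref{thm:main} for $\varepsilon=1/4$. Choose $M$ with $\Deq(M)>C$ over a field $\F_q$ large enough for Fact~\ref{fact:qe}. Let $D$ bound the degrees of the polynomials in that fact, and let $m\equiv1\pmod{D!}$.

A polynomial over $\F_q$ of degree at most $D$ has a root in $\F_{q^m}$ iff it has a root in $\F_q$. So $M$ is a submatrix of the matrix defined over $\F_{q^m}$ with the same parameters. The larger matrix also has $\Deq>C$, so it has a $q^{-m/4}$-mixing submatrix. Its cost is $\Omega(m)$ by Proposition~\ref{prop:mixing}(b).
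\end{proof}

\subsection{Definitions: Types and Contexts}

We use the Feferman--Vaught theorem \cite{FV59}, together with quantifier elimination for atomic Boolean algebras, in the following form. For every $\varphi$ there are formulas $\theta_t(x,y,w)$, indexed by a finite set $T$ of \emph{types}, such that each tuple over a field satisfies exactly one of them. There are also an integer $k\ge1$ and a function $g\colon\N^T\to\{0,1\}$ that depends only on the capped values $\min(N_t,k)$. Over every finite product of fields,
\[
M(x,y)=g(N),\qquad\text{where $N_t$ is the number of coordinates of type $t$.}
\]

Let $\mathcal A$ be the set of $T$-valued matrices that the formulas $\theta_t$ define over single finite fields. Discard the types that occur in no such matrix. Any fixed \emph{context} $N\in\N^T$ can be added to an instance by appending $O(1)$ coordinates with fixed fields, parameters, and inputs. Write $e_t$ for a unit vector and $\mathbf 1_S$ for the indicator vector of $S\subseteq T$. Let $H(N)=\{t:N_t\ge k\}$.

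Call $S\subseteq T$ \emph{closed} if no $A\in\mathcal A$ has a $2\times2$ submatrix with exactly three entries in $S$. The set $T$ is closed, and intersections of closed sets are closed.

If $S$ is closed, the entries of $A$ with types in $S$ form rectangles with disjoint rows and disjoint columns. We call these \emph{blocks}. \emph{Label} each row and column by its block, and give each remaining row or column a label of its own. Then $A(x,y)\in S$ iff $x$ and $y$ have the same label. A coordinate is \emph{active} if its type is outside $S$. The number of active coordinates is thus the Hamming distance between the players' strings of labels.

Finally, let $g_S(N)=g(N+k\mathbf 1_S)$. Write $t\sim_St'$ if $g_S(N+e_t)=g_S(N+e_{t'})$ for all $N$. The value of $g_S$ depends only on the multiset of $\sim_S$-classes of the active coordinates.

\subsection{Three Obstructions}

\begin{enumerate}[label=(O\arabic*)]
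\item Some $A\in\mathcal A$ has a $2\times2$ submatrix with three entries in $H(N)$ and a fourth entry $t$ with $g(N+e_t)\ne g(N)$, for some context $N$.

Take $m$ copies of this submatrix together with the context $N$. The output is $g(N)$ if no copy takes the fourth entry, and $g(N+e_t)$ if exactly one does. This is Unique Disjointness, which has cost $\Omega(m)$ \cite{Raz92}. So $\R_\varphi(n)=\Omega(n)$.

\item For some closed $S$ and some context $N$, the Boolean matrices $g_S(N+e_{A(x,y)})$, for $A\in\mathcal A$, have unbounded $\Deq$.

These matrices are defined by one formula over fields. Each becomes a submatrix of our problem after we append the context $N+k\mathbf 1_S$. So $\R_\varphi(n)=\Omega(n)$ by Proposition~\ref{prop:dense}.

\item For some closed $S$, some $A\in\mathcal A$ has rows $x,x'$ in the same block and a column $y$ with $A(x,y)\not\sim_SA(x',y)$. We also include the case with rows and columns exchanged.

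Let $y_0$ be a column of that block, and let $N$ witness the inequivalence. Take $m$ copies of $A$ with the context $N+k\mathbf 1_S$. Alice chooses $x$ or $x'$ in each copy. Bob chooses $y$ in copy $j$ and $y_0$ elsewhere. The output reveals Alice's $j$-th choice. This is the Index problem, which contains Inner Product on $\lfloor\log m\rfloor$ bits. So $\R_\varphi(n)=\Omega(\log n)$.
\end{enumerate}

The bound $\R_\varphi(n)=O(n)$ is trivial. It remains to give an $O(\log n)$ protocol when (O1) and (O2) fail, and a reduction to Directed Hamming Distance when (O3) also fails.

\subsection{Protocols}

We begin with three facts about $\DHD_r$.

\begin{itemize}
\item \emph{It has constant cost.} The players check that the distance is at most $2r$. They then distribute the coordinates randomly among $100r^2$ buckets, which separates the differing coordinates with probability at least $49/50$. For each bucket they exchange their letter counts modulo $3$. The difference reveals the ordered pair of letters at the differing coordinate, if there is one.
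\item \emph{It counts transitions.} Suppose $\dist(x,y)\le r$. Append $r-j$ coordinates equal to $(1,2)$. One query then tests whether exactly $j$ original coordinates equal $(1,2)$.
\item \emph{It computes Hamming distance over any alphabet.} Encode each symbol by its indicator vector, writing $1$ for present and $2$ for absent. Each differing symbol contributes one pair $(1,2)$ and one pair $(2,1)$. With the same padding, one query tests whether the distance equals $j$, for any $j\le r$.
\end{itemize}

From now on, assume that (O1) and (O2) fail. Let $r=k|T|^2$.

\begin{claim}\label{claim:active}
With $O(1)$ tests of the form ``the Hamming distance is $j$'', for $j\le r$, the players can find a closed set $S$ with at most $r$ active coordinates such that their type counts $N$ satisfy $g(N)=g_S(N)$.
\end{claim}
\begin{proof}
Let $I=\{t:g(N'+e_t)=g(N')\text{ for all }N'\ge N\}$. This set contains $H(N)$, and we claim that it is closed. Suppose a $2\times2$ submatrix has three entries $t_1,t_2,t_3\in I$ and fourth entry $t$. For $N'\ge N$, put $N''=N'+k(e_{t_1}+e_{t_2}+e_{t_3})$. Since (O1) fails,
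\[
g(N'+e_t)=g(N''+e_t)=g(N'')=g(N').
\]
So $t\in I$, and $I$ is closed. Note that at most $k|T|$ coordinates have types outside $I$.

Say that a closed set $S$ \emph{passes} if it has at most $k|T|(|T|-|S|)$ active coordinates. The set $T$ passes. The players test all closed sets and choose an inclusion-minimal one that passes. If $S$ passes and $S\not\subseteq I$, then the strictly smaller closed set $S\cap I$ also passes. So the chosen set lies in $I$, which gives $g(N)=g_S(N)$.
\end{proof}

Since (O2) fails, the $\sim_S$-class of any single coordinate can be computed with $O(1)$ \EQ\ queries.

\paragraph{The logarithmic protocol.}
The players hash their labels into a field of size $\mathrm{poly}(n)$. Alice sends the $2r$-symbol Reed--Solomon syndrome of her hashed string. From this Bob recovers the active coordinates and announces them. They then compute the class of each active coordinate, and so obtain $g_S$. The total cost is $O(\log n)$.

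\paragraph{The constant-cost protocol.}
Suppose (O3) also fails. Then the $\sim_S$-class of a coordinate depends only on Alice's label $\sigma$ and Bob's label $\tau$. It is therefore a function of a bounded number $s$ of tests
\[
a_1(\sigma)=b_1(\tau),\quad\dots,\quad a_s(\sigma)=b_s(\tau).
\]
The maps $a_l,b_l$ may depend on the coordinate, and we extend them arbitrarily to all labels. Only boundedly many functions of $s$ bits can occur, so the players group the coordinates by this function and treat each group separately.

They need the multiset of test outcomes on the active coordinates. By inclusion--exclusion, it suffices to count, for each set of tests, the active coordinates on which all of these tests succeed. Combine the tests in the set into one test $a(\sigma)=b(\tau)$.

For each coordinate, create one position for every possible value $v$ of $a$ or $b$. A player with label $\sigma$ writes the letter
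\[
\big(\mathbf 1[a(\sigma)=v],\ \mathbf 1[b(\sigma)=v]\big)\in\{0,1\}^2
\]
in that position. Both players use the same encoding, so their strings differ only within active coordinates, and in at most $4r$ positions. For any two distinct letters, they can count the positions where Alice has the first and Bob has the second. To do so they rename these letters $1$ and $2$, rename the others $0$, and use $\DHD_{4r}$.

This counts every active coordinate with $a(\sigma)=b(\tau)$, except those where both players write $(1,1)$. These are the coordinates with
\[
a(\sigma)=b(\sigma)=a(\tau)=b(\tau).
\]
To count them, replace each label $\sigma$ that satisfies $a(\sigma)=b(\sigma)$ by a fresh symbol that depends only on $a(\sigma)$. The Hamming distance between the strings of labels drops by exactly the required number.

The whole protocol makes $O(1)$ queries to $\DHD_{4r}$. This completes the proof of Theorem~\ref{thm:products}. \qed

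\appendix
\section{Appendix: Consequences of Mixing}\label{app:mixing}

The arguments here are standard. Part (c) is Forster's method \cite{For02}, used with a smooth distribution as in \cite{RS10}.

\begin{proposition}\label{prop:mixing}
Let $M$ be $\delta$-mixing. Then:
\begin{enumerate}[label=(\alph*),noitemsep]
\item every monochromatic rectangle has density at most $\delta$;
\item $\R(M)\ge\log(1/\delta)-O(1)$;
\item $M$ has sign-rank at least $1/(24\delta)$;
\item the restriction of $M$ to a rectangle of density $\eta>\delta$ is $(2\delta/\eta)$-mixing.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $U$ be the uniform distribution on the entries.

(a) One of $\mu_0,\mu_1$ vanishes on the rectangle.

(b) For some fixing of the randomness, the acceptance probability under $\mu_1$ exceeds that under $\mu_0$ by at least $1/2$. A protocol of cost $c$ accepts on a disjoint union of $O(2^c)$ rectangles, and each contributes at most $2\delta$ to this difference.

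(c) Let $r$ be the sign-rank. By Forster's theorem there are unit vectors $u_x,v_y\in\mathbb R^r$, with $\langle u_x,v_y\rangle$ positive on $1$-entries and negative on $0$-entries, such that $\E_U\langle u_x,v_y\rangle^2=1/r$. By Grothendieck's inequality, the expected inner product of any two families of unit vectors changes by at most $8\delta$ when $U$ is replaced by $\mu_i$. Applying this to $u_x\otimes u_x$ and $v_y\otimes v_y$, and then to $u_x$ and $v_y$, gives
\[
\tfrac1r-8\delta\le\E_{\mu_1}\langle u_x,v_y\rangle^2\le\E_{\mu_1}\langle u_x,v_y\rangle\le\E_{\mu_0}\langle u_x,v_y\rangle+16\delta\le16\delta.
\]

(d) Condition $\mu_0$ and $\mu_1$ on the rectangle $R_0$. For every rectangle $R\subseteq R_0$,
\[
\Big|\frac{\mu_i(R)}{\mu_i(R_0)}-\frac{U(R)}{\eta}\Big|\le\frac{|\mu_i(R)-U(R)|}{\eta}+\frac{|\mu_i(R_0)-\eta|}{\eta}\le\frac{2\delta}{\eta}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:eqrect}
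If $\Deq(B)\le s$, then every submatrix of $B$ has a monochromatic rectangle of density at least $8^{-s}$.
\end{proposition}
\begin{proof}
By induction it suffices to treat one query $a(x)=b(y)$. Let $p_v$ and $p'_v$ be the fractions of rows and columns with value $v$.

If $\sum_vp_vp'_v\le1/2$, colour the values red or blue at random. The red rows and blue columns form a $0$-rectangle of expected density at least $1/8$. Otherwise, since $\sum_v\sqrt{p_vp'_v}\le1$, some $v$ has $p_vp'_v>1/4$. This gives a $1$-rectangle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Condition 2 implies condition 1, since \EQ\ has constant cost. It implies condition 3 by \cite{HHPTZ22}, and condition 4 by Proposition~\ref{prop:eqrect}.

If condition 2 fails, choose matrices in $\mathcal P$ with $\Deq\to\infty$. Their fields have size $q\to\infty$. By Theorem~\ref{thm:main}, they have $q^{-1/2+o(1)}$-mixing submatrices. Proposition~\ref{prop:mixing} now refutes conditions 1, 3, and 4, and gives the stated bounds.
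\end{proof}

\end{document}
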